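\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title[Locally enhanced mean-field approximation]
{A short proof of the locally enhanced mean-field approximation for bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

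\begin{document}

\begin{abstract}
Lemm, Rademacher and Zhang showed that for $N$ lattice bosons, the mean-field
error at distance $\rho$ from the initial condensate is
$\mathcal O(N^{-1}\rho^{-n})$ for every $n$, up to times of order $\rho$. We
give a short, self-contained proof of this theorem and of the accompanying
propagation bound on fluctuations. We follow one particle in the empirical
potential of the others, and use only a variance inequality, an exponential
weight and Gr\"onwall's lemma. The argument gives exponential decay in $\rho$
and lowers the velocity threshold from $4d$ to $2d$. At weak coupling, it
proves the original theorem without any dispersive assumption.
\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ bosons on $\Z^d$ with an on-site interaction in mean-field
scaling. Their wave function $\psi_t\in\ell^2(\Z^{dN})$ is normalized, is
symmetric under permutations of the particles, and solves
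\begin{equation}\label{schr}
 i\partial_t\psi_t=H_N\psi_t,\qquad
 H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac{\lambda}{N}\sum_{j<k}\delta_{x_j,x_k}.
\end{equation}
If $\psi_0=\ph_0^{\otimes N}$ and $N$ is large, most particles follow the
Hartree equation
\begin{equation}\label{hartree}
 i\partial_t\ph_t=h_t\ph_t,\qquad h_t=-\Delta+\lambda|\ph_t|^2 .
\end{equation}
More precisely, the one-particle density matrix $\gamma_t$, normalized by
$\Tr\gamma_t=N$, differs from $N\kb{\ph_t}{\ph_t}$ by $\mathcal O(1)$ in trace
norm at each fixed time \cite{ES09}.

\subsection{The local enhancement}
Lemm, Rademacher and Zhang \cite[Theorem~1.1]{LRZ24} found that this error is
much smaller in regions that the condensate has not yet reached. Suppose that
$\ph_0$ vanishes on the ball $B_{r+\rho}$ and that the observable $O$ acts in
$B_r$. For $d\ge3$, and under a dispersive assumption on $\ph_t$, their theorem
states that for all $v>4d$ and $n\ge1$,
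\begin{equation}\label{LRZ}
 \big|\Tr\big((\gamma_t-N\kb{\ph_t}{\ph_t})O\big)\big|
 \le C\|O\|_{\op}\,\rho^{-n},\qquad t\le\rho/v,
\end{equation}
with $C$ independent of $N$, $r$ and $\rho$. Their second result
\cite[Theorem~1.2]{LRZ24} is a similar bound on the number of excitations in
$B_r$, for initial states that need not factorize.

The proof in \cite{LRZ24} passes to a Fock space of excitations and estimates
commutators with each part of the generator there. It then combines adiabatic
spacetime localization observables (ASTLOs), an induction on $n$, higher
moments of the excitation number, a separate propagation theorem for
\eqref{hartree}, and a comparison with Bogoliubov dynamics.

None of these tools is needed below. We single out one particle and let $U$ be
the difference between the empirical density of the other particles and
$|\ph_t|^2$. The part of $\psi_t$ in which this particle is excited solves the
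\emph{original} equation \eqref{schr}, with a source term. The source is as
small as $U$, which is of order $N^{-1/2}$, and it inherits the spatial decay
of $\ph_t$. One weighted norm estimate therefore confines both the condensate
and the excitations. The lemma that bounds $U$ also closes the equation for
$\gamma_t$ at the optimal order in $N$.

\subsection{Related literature}
The plan of combining a light cone for $\ph_t$ with a global bound on the
excitations is taken from \cite{LRZ24}. The same authors treat strong disorder
in \cite{LRZ25}, again through the fluctuation dynamics. There they obtain an
exponentially small error, plus a nonlocal remainder of higher order in $1/N$.

Measuring excitations by projecting a single particle is Pickl's counting
method \cite{Pic11,KP10}. Up to the constant, Proposition~\ref{prop:global} is
the lattice case of his estimate. Ben Porat and Golse \cite{BPG22} relate that
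method to quantum empirical measures. Erd\H{o}s and Schlein \cite{ES09} obtained
the rate $1/N$ by inserting a covariance bound into the first BBGKY equation,
and Proposition~\ref{prop:trace} follows their scheme. Their covariance bound
comes from the growth of commutators, whereas ours is the static
Lemma~\ref{lem:var}. For the rate $1/N$ within the counting method, and the
splitting of $\gamma_t$ into condensate and excited blocks, see \cite{MPP19}.

Conjugation by an exponential weight goes back to Combes and Thomas
\cite{CT73}, and is used for one-particle light cones in \cite{CJWW24,SW24}.
That on-site interactions drop out of particle transport bounds for bosons was
exploited in \cite{SHOE11}. Propagation estimates for a different many-body
model, the boson star, are the subject of the recent preprint \cite{BDFGL26}.
We have not compared its proofs with ours, and we claim no priority for the
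general idea of combining counting with weights.

\subsection{Setup and assumptions}
Let $d\ge1$, $N\ge2$ and $\lambda\in\mathbb R$. The Laplacian is
$\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$, where the sum runs over nearest
neighbors. Up to an additive constant, $H_N$ is the Hamiltonian of
\cite{LRZ24} on the $N$-particle sector. We write $\|\cdot\|$ for $\ell^2$
norms, $\|\cdot\|_{\op}$ for the operator norm and $\|\cdot\|_{\tr}$ for the
trace norm, and we set $B_r=\{x\in\Z^d:|x|\le r\}$. Functions are identified
with the corresponding multiplication operators.

We always take $\|\ph_0\|=1$. Equation \eqref{hartree} is a locally Lipschitz
ODE in $\ell^2(\Z^d)$ that conserves the norm, so it has a unique global $C^1$
solution. Put
\[
 p_t=\kb{\ph_t}{\ph_t},\qquad q_t=1-p_t,\qquad
 \cN_X^+(t)=\sum_{j=1}^N(q_t\one_Xq_t)^{(j)}\quad(X\subset\Z^d),
\]
where $(j)$ indicates action on the $j$-th particle. We abbreviate
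$\cN^+=\cN^+_{\Z^d}$ and
$\langle\cN_X^+\rangle_t=\langle\psi_t,\cN_X^+(t)\psi_t\rangle$.

For $\rho>0$ and a free parameter $\mu>0$, our bounds involve the quantities
\begin{equation}\label{defs}
 M(t)=|\lambda|\int_0^t\|\ph_s\|_{\ell^\infty}\,ds,\qquad
 G_t=(1+4|\lambda|t)^2e^{4M(t)},\qquad
 \theta_t=e^{2dt\sinh\mu-\mu\rho}.
\end{equation}
One always has $M(t)\le|\lambda|t$. The dispersive assumption of \cite{LRZ24}
is that $\ph_0\in\ell^1$ and that, for some $c>0$ and $T\in(0,\infty]$,
\begin{equation}\label{DE}\tag{DE}
 \int_0^t\|\ph_s\|_{\ell^\infty}\,ds\le c\|\ph_0\|_{\ell^1},\qquad t\le T.
\end{equation}
It enters only in case (a) of Corollary~\ref{cor}.

\subsection{Results}

\begin{theorem}[Local mean-field error]\label{thm:main}
Let $r,\rho>0$. Suppose that $\psi_0=\ph_0^{\otimes N}$ and that $\ph_0=0$ on
$B_{r+\rho}$. Then for all $t\ge0$, all $\mu>0$ and all bounded operators
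$O=\one_{B_r}O\one_{B_r}$,
\begin{equation}\label{main}
 \big|\Tr\big((\gamma_t-Np_t)O\big)\big|
 \le G_t\,(2\theta_t+\theta_t^2)\,\|O\|_{\op}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:trace}. It uses the next theorem, which we
prove in Section~\ref{sec:global}.

\begin{theorem}[Local number of excitations]\label{thm:fluc}
Let $r,\rho>0$, and let $\psi_0$ be any normalized symmetric state. Suppose
that $\ph_0=0$ on $B_{r+\rho}$ and that
$\langle\cN^+_{B_{r+\rho}}\rangle_0=0$. Then for all $t\ge0$ and $\mu>0$,
\begin{equation}\label{fluc}
 \langle\cN^+_{B_r}\rangle_t\le G_t\,\theta_t^2\,\langle\cN^++1\rangle_0 .
\end{equation}
\end{theorem}

To pass to \eqref{LRZ}, one only has to choose $\mu$.

\begin{corollary}\label{cor}
Let $0\le t\le\rho/v$, and assume one of the following:
\begin{enumerate}
 \item[(a)] $v>2d$, condition \eqref{DE} holds, and $t\le T$;
 \item[(b)] $v\ge4d$ and $|\lambda|\le d/4$.
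\end{enumerate}
Then the factors $G_t(2\theta_t+\theta_t^2)$ in \eqref{main} and
$G_t\theta_t^2$ in \eqref{fluc} may be replaced by $Ce^{-a\rho}$, and hence by
$C\,n!\,(a\rho)^{-n}$ for any $n\ge1$. In case {\rm(a)}, $a>0$ depends only on
$v,d$, and $C$ depends only on $v,d,|\lambda|,c,\|\ph_0\|_{\ell^1}$. In case
{\rm(b)}, both constants are absolute.
\end{corollary}

\begin{proof}
(a) Since $v>2d$, we can fix $\mu>0$ so small that
$2a:=\mu-(2d/v)\sinh\mu>0$. Then
\[
 \theta_t\le e^{-2a\rho},\qquad
 G_t\le(1+4|\lambda|\rho/v)^2e^{4c|\lambda|\|\ph_0\|_{\ell^1}}\le Ce^{a\rho}.
\]
(b) Take $\mu=1$. Since $\sinh1<6/5$, we have $\theta_t\le e^{-2\rho/5}$. Also
$4M(t)\le4|\lambda|t\le\rho/4$. Both factors are thus at most
$3(1+\rho/4)^2e^{-3\rho/20}\le Ce^{-\rho/10}$.
\end{proof}

\begin{remark}[Comparison with \cite{LRZ24}]
Case (a) contains Theorems~1.1 and~1.2 of \cite{LRZ24}, for every $\lambda$ and
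on the whole time interval where \eqref{DE} is assumed. The statements in
\cite{LRZ24} are made for sufficiently small $|\lambda|$ and do not display the
restriction $t\le T$. Case (b) shows that, for small $|\lambda|$, estimate
\eqref{LRZ} holds without this restriction, and indeed without \eqref{DE}.
Theorem~1.2 of \cite{LRZ24} requires $\ph_0=0$ on $B_{r+2\rho}$ and has
$\langle(\cN^++1)^2\rangle_0$ on the right. Here $B_{r+\rho}$ and the first
moment suffice.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:tag} derives the equation for an excited particle and the
variance inequality. Sections~\ref{sec:local} and~\ref{sec:global} estimate the
solution of that equation with and without a weight, which gives
Theorem~\ref{thm:fluc}. Section~\ref{sec:trace} treats the density matrix and
proves Theorem~\ref{thm:main}. No result from the cited papers is used in the
proofs.

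\section{Fluctuations seen by one particle}\label{sec:tag}

We omit the time index when no confusion can arise. The operators $H_N$ and
$h_t$ are bounded, so all time derivatives below exist in norm (in trace norm
for density matrices).

\subsection{The equation for an excited particle}
Write a configuration as $(x_1,Y)$ with $Y=(x_2,\dots,x_N)$, and set
$\psi^Y=\psi(\,\cdot\,,Y)\in\ell^2(\Z^d)$. \emph{From now on, a one-particle
operator $A$ acts on $N$-particle functions in the first variable}, that is,
$(A\psi)^Y=A\psi^Y$. By the symmetry of $\psi$,
\begin{equation}\label{slices}
 \gamma=N\sum_Y\kb{\psi^Y}{\psi^Y},\qquad
 \langle\cN_X^+\rangle=N\|\one_Xq\psi\|^2 .
\end{equation}
We measure the total amount of excitation by the number $\eps>0$ with
\begin{equation}\label{eps}
 \eps^2=\|q\psi\|^2+\frac1N=\frac{\langle\cN^++1\rangle}{N}.
\end{equation}

Let $\delta_y$ be the indicator function of the site $y$. For each $Y$, define
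a real function on $\Z^d$ by
\[
 U^Y=\frac1N\sum_{j=2}^N\delta_{x_j}-|\ph|^2 .
\]
It satisfies $\|U^Y\|_{\ell^\infty}\le\|U^Y\|\le2$. If $U$ denotes
multiplication by $U^Y(x_1)$, then
\begin{equation}\label{split}
 H_N=h+\lambda U+H',
\end{equation}
where $H'$ collects the terms of $H_N$ that act on $Y$ alone. By
\eqref{hartree}, $i\partial_tq=[h,q]$. Since $[H',q]=0$ and $[U,q]=-[U,p]$,
this equals $[H_N,q]+\lambda[U,p]$. Therefore
\begin{equation}\label{eq:q}
 i\partial_t(q\psi)=H_N\,q\psi+\lambda[U,p]\psi .
\end{equation}

\subsection{The variance inequality}
Define a number $\sigma\ge0$ and an operator $K$ on $\ell^2(\Z^d)$ by
\[
 \sigma^2=\sum_Y\|U^Y\|^2\,\|\psi^Y\|^2,\qquad
 K=\sum_YU^Y\Big(\kb{\psi^Y}{\psi^Y}-\|\psi^Y\|^2p\Big).
\]
The first will control the source in \eqref{eq:q}, and the second appears in
the equation for $\gamma$. We estimate them together, by bounding each in terms
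of the other.

\begin{lemma}\label{lem:var}
For every normalized $\ph$ and every normalized symmetric $\psi$,
\[
 \sigma\le2\eps,\qquad \|K\|_{\tr}\le4\eps^2 .
\]
\end{lemma}

\begin{proof}
1. For $u\in\ell^2(\Z^d)$, the self-adjoint operator $\kb uu-\|u\|^2p$ has rank
at most two and trace zero. Its square has trace
$2\|u\|^4-2\|u\|^2\|pu\|^2=2\|u\|^2\|qu\|^2$. Its trace norm is therefore
$2\|u\|\|qu\|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{K}
 \|K\|_{\tr}\le2\sum_Y\|U^Y\|\,\|\psi^Y\|\,\|q\psi^Y\|\le2\sigma\|q\psi\| .
\end{equation}

2. Let $\E$ denote expectation with respect to the probability distribution
$|\psi(x_1,\dots,x_N)|^2$. Then
\[
 \sigma^2=\E\|U^Y\|^2,\qquad
 \Tr K=\E\big\langle\delta_{x_1}-|\ph|^2,\,U^Y\big\rangle .
\]
Both this distribution and the function
\[
 S=U^Y+\frac1N\delta_{x_1}=\frac1N\sum_{j=1}^N\big(\delta_{x_j}-|\ph|^2\big)
\]
are invariant under permutations of $x_1,\dots,x_N$. Hence
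\[
 \E\|S\|^2=\E\big\langle\delta_{x_1}-|\ph|^2,\,S\big\rangle
 =\Tr K+\frac{1-\E|\ph(x_1)|^2}{N}.
\]
On the other hand,
$\|S\|^2\ge\|U^Y\|^2+\frac2NU^Y(x_1)\ge\|U^Y\|^2-\frac2N|\ph(x_1)|^2$.
Taking expectations, and using $|\ph|\le1$ and \eqref{K}, we get
\[
 \sigma^2\le\Tr K+\frac2N\le2\sigma\|q\psi\|+\frac2N
 \le\frac{\sigma^2}{2}+2\eps^2 .
\]
Thus $\sigma\le2\eps$, and \eqref{K} gives the bound on $K$.
\end{proof}

\section{Local estimate}\label{sec:local}

In this section we show that the condensate and the excitations obey the same
light cone.

\begin{proposition}\label{prop:local}
Under the assumptions of Theorem~\ref{thm:fluc},
\[
 \|\one_{B_r}\ph_t\|\le\theta_t,\qquad
 \|\one_{B_r}q_t\psi_t\|
 \le\theta_t\Big(\eps_0+4|\lambda|\int_0^t\eps_s\,ds\Big).
\]
\end{proposition}

\begin{proof}
Put $\kappa=2d\sinh\mu$ and
\[
 w_t(x)=\exp\big(\mu\max\{r+\rho-|x|,0\}-\kappa t\big).
\]
This weight and its inverse are bounded in $x$. Moreover, $w_0=1$ outside
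$B_{r+\rho}$, and $\one_{B_r}\le\theta_tw_t$. So it suffices to bound
$\|w_t\ph_t\|$ and $\|w_tq_t\psi_t\|$.

1. Let $u_t$ be a one-particle or $N$-particle $C^1$ solution of
$i\partial_tu=(-\Delta+A_t)u+f_t$, where $f$ is continuous and $A_t$ is
bounded, self-adjoint and commutes with $w_t$. We claim that
\begin{equation}\label{weight}
 \|w_tu_t\|\le\|w_0u_0\|+\int_0^t\|w_sf_s\|\,ds .
\end{equation}
The imaginary part of $w\Delta w^{-1}$ is
$\frac1{2i}(w\Delta w^{-1}-w^{-1}\Delta w)$. Its matrix elements vanish unless
$x\sim y$, in which case their modulus is
\[
 \frac12\left|\frac{w(x)}{w(y)}-\frac{w(y)}{w(x)}\right|\le\sinh\mu .
\]
By Schur's test, its norm is at most $\kappa$. For $z=wu$, the operator $A_t$
does not contribute to the derivative of the norm, and
\[
 \frac12\frac{d}{dt}\|z\|^2
 =-\kappa\|z\|^2-\im\langle z,w\Delta w^{-1}z\rangle+\im\langle z,wf\rangle
 \le\|z\|\,\|wf\| .
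\]
Integrating the derivative of $(\|z\|^2+\eta)^{1/2}$ and letting
$\eta\downarrow0$ proves \eqref{weight}.

2. Apply \eqref{weight} to \eqref{hartree}, with $A_t=\lambda|\ph_t|^2$ and
$f=0$. Since $w_0\ph_0=\ph_0$, we obtain $\|w_t\ph_t\|\le1$. This proves the
first bound.

3. Apply \eqref{weight} to \eqref{eq:q}, with $A_t=H_N+\Delta_{x_1}$ and
$f=\lambda[U,p]\psi$. This $A_t$ consists of multiplication operators and
Laplacians in $x_2,\dots,x_N$, so it commutes with $w_t(x_1)$. By assumption
and \eqref{slices}, $\one_{B_{r+\rho}}q_0\psi_0=0$, so that
$\|w_0q_0\psi_0\|=\|q_0\psi_0\|\le\eps_0$. For each $Y$, the operator
\[
 w[U^Y,p]=\kb{U^Yw\ph}{\ph}-\kb{w\ph}{U^Y\ph}
\]
has norm at most $2\|U^Y\|_{\ell^\infty}\|w\ph\|\le2\|U^Y\|$, by Step~2.
Applying it to $\psi^Y$ and summing squares over $Y$, we find
$\|w[U,p]\psi\|\le2\sigma\le4\eps$ by Lemma~\ref{lem:var}. The second bound
follows.
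\end{proof}

\section{Global estimate and proof of Theorem~\ref{thm:fluc}}\label{sec:global}

It remains to control $\eps_t$. For this we use \eqref{eq:q} without a weight.

\begin{proposition}\label{prop:global}
For every normalized symmetric $\psi_0$ and all $t\ge0$, we have
$\eps_t\le e^{2M(t)}\eps_0$.
\end{proposition}

\begin{proof}
Since $\|U^Yp\|_{\op}=\|U^Y\ph\|\le\|\ph\|_{\ell^\infty}\|U^Y\|$, we have
$\|Up\psi\|\le\|\ph\|_{\ell^\infty}\sigma$. By \eqref{eq:q}, the identity
$qp=0$ and Lemma~\ref{lem:var},
\[
 \frac{d}{dt}\eps^2=2\lambda\im\langle q\psi,Up\psi\rangle
 \le2|\lambda|\|\ph\|_{\ell^\infty}\,\eps\,\sigma\le4M'(t)\,\eps^2 .
\]
Gr\"onwall's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluc}]
Since $M$ is nonnegative and increasing, Propositions~\ref{prop:local}
and~\ref{prop:global} give
\[
 \|\one_{B_r}q_t\psi_t\|\le\theta_t\,(1+4|\lambda|t)\,e^{2M(t)}\eps_0 .
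\]
Square this, multiply by $N$, and use \eqref{slices} and \eqref{eps}.
\end{proof}

\section{The one-particle density matrix and proof of
Theorem~\ref{thm:main}}\label{sec:trace}

Set $D_t=\gamma_t/N-p_t$. Theorem~\ref{thm:fluc} controls the block $qDq$ in
$B_r$. Every other block contains a factor $p$, which is already small in
$B_r$, so for those blocks a global bound is enough.

\begin{proposition}\label{prop:trace}
If $\psi_0=\ph_0^{\otimes N}$, then $N\|D_t\|_{\tr}\le G_t$ for all $t\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming
Proposition~\ref{prop:trace}]
Since $q_0\psi_0=0$, the assumptions of Theorem~\ref{thm:fluc} hold, with
$\langle\cN^++1\rangle_0=1$. Write $\chi=\one_{B_r}$ and
\[
 D=qDq+pD+qDp,\qquad qDq=\sum_Y\kb{q\psi^Y}{q\psi^Y}.
\]
As $\|\chi p\|_{\op}=\|p\chi\|_{\op}=\|\chi\ph\|$, we obtain
\[
 N\|\chi D\chi\|_{\tr}
 \le N\|\chi q\psi\|^2+2\|\chi\ph\|\,N\|D\|_{\tr}
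 \le G_t\theta_t^2+2\theta_tG_t
\]
from Theorem~\ref{thm:fluc} and Propositions~\ref{prop:local}
and~\ref{prop:trace}. This implies \eqref{main}, because $O=\chi O\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
1. Insert \eqref{split} into $i\partial_t\kb\psi\psi=[H_N,\kb\psi\psi]$ and take
the partial trace over $Y$. The commutator with $H'$ drops out. Subtracting
$i\partial_tp=[h,p]$ gives
\begin{equation}\label{eq:D}
 i\partial_tD-[h,D]=\lambda\sum_Y\big[U^Y,\kb{\psi^Y}{\psi^Y}\big]
 =\lambda\big(K-K^*+[V,p]\big),
\end{equation}
where $V=\sum_Y\|\psi^Y\|^2U^Y=\E\,U^Y$.

2. Each $x_j$ takes the value $x$ with probability $\gamma(x,x)/N$. Hence
\[
 V(x)=\frac{N-1}{N^2}\gamma(x,x)-|\ph(x)|^2=D(x,x)-\frac{\gamma(x,x)}{N^2},
\]
and so $\|V\|\le\|V\|_{\ell^1}\le\|D\|_{\tr}+1/N$. With
$g(t)=N\|D_t\|_{\tr}+1$, it follows that
\[
 N\|[V,p]\|_{\tr}\le2N\|V\ph\|\le2\|\ph\|_{\ell^\infty}\,g .
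\]
Since $N\eps_0^2=1$, Lemma~\ref{lem:var} and Proposition~\ref{prop:global} also
give $N\|K-K^*\|_{\tr}\le8e^{4M(t)}$.

3. The propagator of $h_t$ is unitary, so conjugation by it preserves the trace
norm. As $D_0=0$, Duhamel's formula for \eqref{eq:D} yields
\[
 g(t)\le1+\int_0^t\Big(8|\lambda|e^{4M(s)}+2M'(s)g(s)\Big)\,ds .
\]
By Gr\"onwall's lemma,
\[
 g(t)\le e^{2M(t)}\Big(1+8|\lambda|\int_0^te^{2M(s)}\,ds\Big)
 \le(1+8|\lambda|t)\,e^{4M(t)}\le G_t .\qedhere
\]
\end{proof}

\end{document}
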